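\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}

\title{\bf A fixed point construction of multibump homoclinics\\
to a saddle-saddle equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Berti and Bolle found explicit conditions under which two nondegenerate
homoclinics to a saddle-saddle equilibrium can be concatenated in any order,
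with uniformly bounded waiting times. We give a short proof of their theorem,
with the same hypotheses and the same constants. A single boundary value
problem, which involves only one bump, is solved by contraction. Brouwer's
theorem then joins the pieces at points of zero energy, and conservation of
energy shows that the result is a solution.\footnote{MSC: 34C37, 37J46.}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{main}
-\ddot q+\psi(q)\cJ\dot q+Aq=\nabla W(q),\qquad
\cJ=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
A=\begin{pmatrix}\lambda_1^2&0\\0&\lambda_2^2\end{pmatrix},
\end{equation}
for $q\in\R^2$. Its solutions conserve the energy
\[
\cE(q,\dot q)=\tfrac12|\dot q|^2-\tfrac12Aq\cdot q+W(q).
\]
The standing assumptions involve two radii $0<\rho_0<\rho_1$.
\begin{itemize}
\item[(W1)] $W\in C^2(\R^2,\R)$, and $W$, $\nabla W$, $D^2W$ vanish at $0$.
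The Hessian $D^2W$ has Lipschitz constant $L_1$ on $\{|q|<\rho_0\}$ and
$\ov L_1$ on $\{|q|<\rho_1\}$.
\item[(P1)] $\psi\in C^1(\R^2,\R)$ and $\psi(0)=0$. On the same two balls
$\psi$ has Lipschitz constants $L_2$ and $\ov L_2$. On the larger one
$\nabla\psi$ has Lipschitz constant $\ov L_3$.
\item[(S1)] $\lambda_1>\lambda_2>0$. We put $\nu=\lambda_1/\lambda_2$.
\end{itemize}
The origin is then an equilibrium with real exponents
$\pm\lambda_1,\pm\lambda_2$, that is, a saddle-saddle. A homoclinic is a
nonzero solution with $(q,\dot q)\to0$ as $t\to\pm\infty$.

At a saddle-focus, one transversal homoclinic already produces chaos at zero
energy (Devaney \cite{D}; see \cite{BS} for a variational treatment). With
real exponents the situation is different. Turaev and Shil'nikov
\cite{TS,T14} described the orbits near a generic finite family of
homoclinics, and the chaos they found lies on the neighbouring energy levels.
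The same holds for the orbits constructed by Bolotin and Rabinowitz \cite{BR}.
Multibump homoclinics do arise from loops tangent to the strong directions,
see \cite{T01,Ba}.

Holmes \cite{H} obtained a horseshoe at zero energy from two homoclinics which
cross a small circle about the origin at suitable angles. Berti and Bolle
\cite{BB} proved a quantitative theorem of this kind for \eqref{main} by a
variational reduction. Their hypotheses are explicit inequalities, with no
parameter that can be sent to zero, so a proof has to keep track of constants.
We know of no proof other than the original one, and our purpose is to give a
simpler one.

To state the theorem we need the two primary orbits.
\begin{itemize}
\item[(S2)] Equation \eqref{main} has two homoclinics $\ov q$, $\wt q$. For each
of them, every solution of the linearized equation which vanishes at
$\pm\infty$ is a multiple of its time derivative.
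\end{itemize}
As in \cite{BB}, both orbits leave the ball of radius $\rho_0$, and
$\rho_1>\rho_0+\max(|\ov q|_\infty,|\wt q|_\infty)$. Fix $r\in(0,\rho_0/2)$.
After a time shift there is $\ov T>0$ such that
\[
\ov\al=\ov q(-\ov T)\quad\text{and}\quad\ov\bt=\ov q(\ov T)
\]
have norm $r$, while $|\ov q(t)|<r$ for $|t|>\ov T$. Define $\wt T$, $\wt\al$,
$\wt\bt$ likewise, and let $\Gamma=\{\ov\al,\wt\al,\ov\bt,\wt\bt\}$. Put
\begin{gather*}
\cM=\min_{\gamma\in\Gamma}\min(|\gamma_1|,|\gamma_2|),\qquad
S_2=\max_{\gamma\in\Gamma}|\gamma_2|,\\
\Lambda=\frac{L_1+3\lambda_1L_2}{\lambda_2^2},\qquad
\ov\Lambda=\frac{\ov L_1+3\lambda_1\ov L_2+
\ov L_3\max(|\dot{\ov q}|_\infty,|\dot{\wt q}|_\infty)}{\lambda_2^2},\\
Q(\al,\bt)=\frac{|\al_2\bt_2|+\frac{15}4\nu\Lambda r^3}{\nu^2|\al_1\bt_1|},\qquad
\kappa(s)=\frac{(1-s)^2(1-s/5)}{(1+s)^3},\qquad
l(\nu)=\sup_{0<s<1/8}\kappa(s)s^{\nu-1}.
\end{gather*}
Let $C_1\in(0,1]$ be the transversality constant of \cite{BB}, recalled in
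\eqref{nd} below. Let $T_{C_1}$ be the least time such that both homoclinics
satisfy $|q|\le\rho_0$ and $8\Lambda\max(|q|,|\dot q|/\lambda_2)\le C_1$ for
$|t|>T_{C_1}$, and let $T_*=\min(\ov T,\wt T)$. The following conditions are
imposed on all four pairs $\al\in\{\ov\al,\wt\al\}$, $\bt\in\{\ov\bt,\wt\bt\}$.
(In \cite{BB}, (H1) and (H4) are written with the polar angles of $\al$ and
$\bt$.)
\begin{itemize}
\item[(H1)] $\al_1\bt_1\al_2\bt_2<0$; moreover $\ov\al_1\wt\al_1<0$ or
$\ov\bt_1\wt\bt_1<0$.
\item[(H2)] $\displaystyle Q(\al,\bt)\le l(\nu)\Big[\min\Big(e^{-2},\
\Big(\frac{C_1e^{\lambda_2(T_*-T_{C_1})}}{18}\Big)^2,\
\frac{C_1^2}{40\ov\Lambda r}\Big)\Big]^{\nu-1}$.
\item[(H3)] $\displaystyle Q(\al,\bt)\le l(\nu)
\Big(\frac{C_1\cM}{36S_2+28\Lambda r^2}\Big)^{\nu-1}$.
\item[(H4)] $\min(|\al_2|,|\bt_2|)\ge r\sqrt{20\nu\Lambda r}$ and
$12\nu\Lambda r\le C_1$.
\end{itemize}
Given a sequence $j=(j_i)$ of zeros and ones, let $(q^i,T_i,\al^i,\bt^i)$ stand
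for $(\ov q,\ov T,\ov\al,\ov\bt)$ if $j_i=0$, and for
$(\wt q,\wt T,\wt\al,\wt\bt)$ if $j_i=1$.

\begin{theorem}[{Berti and Bolle \cite[Theorem 1]{BB}}]\label{thm}
Under {\rm(W1), (P1), (S1--2)} and {\rm(H1--4)} there are numbers $0<D<J$ with
the following property. For any $k\ge1$ and $j\in\{0,1\}^k$ one can find times
$\theta_1<\dots<\theta_k$ and a homoclinic $x_j$ of \eqref{main} such that
\begin{itemize}
\item $d_i:=(\theta_{i+1}-T_{i+1})-(\theta_i+T_i)\in(D,J)$ for $1\le i<k$;
\item $|x_j(t)-q^i(t-\theta_i)|\le\cM/8$ whenever $|t-\theta_i|\le T_i$;
\item $|x_j(t)|\le2r$ at all other times.
\end{itemize}
\end{theorem}

\begin{remark}
{\bf(i)} The proof gives $\cM/24$ in place of $\cM/8$.

{\bf(ii)} Only the last entry of the minimum in (H2) is used, so $T_{C_1}$
plays no role. The second half of (H1) is not used either; in \cite{BB} it
serves to tell the solutions $x_j$ apart. Hypothesis (v1) of \cite{BB} is a
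normalization of the Lagrangian, which we do not need.
\end{remark}

Here is the plan of the proof. We cut the time axis halfway between
consecutive bumps. On each piece we prescribe the stable component of
$(x,\dot x)$ at the left end and the unstable component at the right end, and
we solve \eqref{main} up to a forcing term with one free coefficient $\mu$.
The change of energy along the piece is a nonzero multiple of $\mu$. It is
therefore enough to make the pieces match at points of zero energy. The energy
at a junction is an explicit function of the prescribed data, and it has
opposite signs for $d_i=D$ and $d_i=J$. One application of Brouwer's theorem
gives both the matching and the zero energy.

Most of the ingredients are classical. Boundary conditions of this mixed type
go back to Shil'nikov \cite{S}. Gluing with a one-dimensional defect is Lin's
method \cite{L} (see also \cite{KR}), and a first integral is used to remove
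the defect in \cite{VF,HK}. From \cite{BB} we take the norm, the form of the
forcing term, the choice of $D$ in Lemma \ref{const}, and the observation that
two competing exponentials make the energy change sign.

The simplification comes from treating the junction data as the unknowns of
the finite dimensional problem. In \cite{BB} one constructs nonlinear
connecting arcs and a manifold of approximate solutions, inverts the $k$-bump
linearization uniformly in $k$, proves that the corrected manifold is a natural
constraint, and differentiates the reduced action. None of these steps occurs
here, and no lemma of \cite{BB} is used.

Section \ref{red} contains the proof of Theorem \ref{thm}. Section \ref{dyn}
deals with infinitely many bumps. Two elementary estimates on a half-line are
proved in the appendix.

\section{Finite dimensional reduction}\label{red}

The hypotheses are invariant under a rescaling of time, so we take
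$\lambda_2=1$ and $\lambda_1=\nu$. Let $B=\sqrt A=\operatorname{diag}(\nu,1)$.
For $u\in\R^2$ we have $|u|\le|Bu|\le\nu|u|$ and, since $\nu\le e^{\nu-1}$,
\begin{equation}\label{exp}
|e^{-tB}u|\le e^{-t}|u|\quad(t\ge0),\qquad
|Be^{-tB}u|\le e^{-t}|u|\quad(t\ge1).
\end{equation}
We work in $Y=W^{1,\infty}(\R,\R^2)$ with the norm
$\|y\|=\max(|y|_\infty,|\dot y|_\infty)$. Pointwise bounds on derivatives are
meant almost everywhere. For bounded $f$, the only bounded solution of
$-\ddot y+Ay=f$ is
\[
Lf=\tfrac12B^{-1}e^{-|\cdot|B}*f,\qquad\text{and}\qquad
\|Lf\|\le\min(|f|_\infty,|f|_{L^1}).
\]
Write \eqref{main} as $-\ddot x+Ax=N(x)$, where
$N(x)=\nabla W(x)-\psi(x)\cJ\dot x$. The linearization of $N$ is
\[
N'(x)h=D^2W(x)h-\psi(x)\cJ\dot h-(\nabla\psi(x)\cdot h)\cJ\dot x.
\]
Let $m(x)$ denote the function $\max(|x|,|\dot x|/\nu)$ of $t$. At times when
$|x|,|y|\le2r$, (W1) and (P1) give the first of the following bounds, and the
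other two follow by integrating along a segment:
\begin{equation}\label{N}
\begin{gathered}
|N'(x)h|\le\Lambda\, m(x)\,m(h),\qquad |N(x)|\le\tfrac12\Lambda\, m(x)^2,\\
|N(x)-N(y)|\le\Lambda\max(m(x),m(y))\,m(x-y).
\end{gathered}
\end{equation}
From now on $(q,T)$ denotes either $(\ov q,\ov T)$ or $(\wt q,\wt T)$. Again by
(W1) and (P1),
\begin{equation}\label{Nbar}
|N'(q+y)h-N'(q)h|_\infty\le\ov\Lambda\,\|y\|\,\|h\|\qquad\text{if }\|y\|\le r.
\end{equation}

The constant $C_1$ is attached to an interval $K$, chosen for each homoclinic,
on which $|\dot q|\ge\frac34|\dot q|_\infty$. Let $\chi_K$ be its
characteristic function, and put
\[
a=L(\chi_K\dot q),\qquad Y_q=\Big\{h\in Y:\int_K\dot q\cdot h=0\Big\}.
\]
Restricted to $Y_q$, the inequality which defines $C_1$ in
\cite[Section 2]{BB} reads
\begin{equation}\label{nd}
\|h-LN'(q)h-\mu a\|\ge C_1\|h\|\qquad\text{for all }h\in Y_q,\ \mu\in\R .
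\end{equation}
This is the only way in which (S2) enters.

We first extract what we need from (H2--4). By (H4), for all four pairs,
\begin{equation}\label{H4}
20\nu\Lambda r^3\le|\al_2\bt_2|\le S_2r\le r^2,\qquad\text{and}\qquad
12\Lambda r\le C_1 .
\end{equation}
In particular $\Lambda r\le\frac1{20}$ and $\Lambda r^2\le\frac1{20}S_2$. Choose
$\ep\in(0,\frac18]$ with $l(\nu)=\kappa(\ep)\ep^{\nu-1}$. Then
$\kappa=\kappa(\ep)$ satisfies $\frac12<\kappa<(1-\ep)^2/(1+\ep)^2$. Define $D$
and $\delta$ by
\begin{equation}\label{D}
\kappa\, e^{-(\nu-1)D}=\max_{\al,\bt}Q(\al,\bt),\qquad
C_1\delta=12S_2e^{-D}.
\end{equation}

\begin{lemma}\label{const}
We have $e^{-D}\le\frac1{288}$, $\delta\le\frac13\ep\cM\le\frac1{24}r$,
$\ov\Lambda\delta\le\frac14C_1$ and $\nu re^{-\nu D}\le2S_2e^{-D}$.
\end{lemma}

\begin{proof}
By \eqref{D}, conditions (H3) and (H2) give
\[
e^{-D}\le\frac{\ep\,C_1\cM}{36S_2},\qquad
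e^{-D}\le\frac{\ep\,C_1^2}{40\ov\Lambda r}.
\]
Since $\cM\le S_2\le r$ and $C_1\le1$, the first three claims follow. In
particular $D>2$, so the last claim follows from \eqref{exp} if $S_2\ge r/2$.
If $S_2<r/2$, then $|\al_1\bt_1|\ge\frac34r^2$ and
$|\al_2\bt_2|\le\frac12S_2r$ for all pairs. By \eqref{H4} the numerator of $Q$
is at most $\frac{19}{16}|\al_2\bt_2|$. Hence $Q\le S_2/(\nu r)$, and
\eqref{D} gives $e^{-(\nu-1)D}\le2S_2/(\nu r)$.
\end{proof}

\subsection{Boundary value problems}

The next two lemmas are proved in the appendix.

\begin{lemma}\label{half}
Let $y\in W^{2,\infty}([0,\infty),\R^2)$ satisfy
$|-\ddot y+Ay|\le ce^{-2\tau}$ for $\tau\ge0$. Then
$z(\tau)=y(\tau)-e^{-\tau B}y(0)$ satisfies $|Bz|\le\frac12ce^{-\tau}$ and
$|\dot z|\le ce^{-\tau}$.
\end{lemma}

\begin{lemma}\label{tail}
For $|t|\ge T$ we have $m(q)\le\frac65re^{-(|t|-T)}$. Moreover
$K\subset[-T,T]$ and $|\dot q|_\infty\ge r$.
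\end{lemma}

Let $\chi$ be the characteristic function of $[-T,T]$. By Lemma \ref{tail},
\eqref{N} and \eqref{H4}, the operator $L(1-\chi)N'(q)$ has norm at most
$\frac65\Lambda r\le\frac1{10}C_1$ on $Y$. So \eqref{nd} shows that, for
$(h,\mu)\in Y_q\times\R$,
\begin{equation}\label{lin}
h-L(\chi N'(q)h)-\mu a=f\qquad\Longrightarrow\qquad
\tfrac9{10}C_1\|h\|\le\|f\|.
\end{equation}
As $a\ne0$, the map $(h,\mu)\mapsto f$ is injective. By Ascoli's theorem it is
a compact perturbation of the isomorphism $(h,\mu)\mapsto h+\mu\dot q$ from
$Y_q\times\R$ onto $Y$. By the Fredholm alternative it is bijective.

We now describe the junction data. The point of phase space with stable
component $\xi$ and unstable component $\eta$, for the linear equation, is
\[
Z(\xi,\eta)=\big(\xi+\eta,\ B(\eta-\xi)\big).
\]
The components that we use have the form
\[
v(\gamma,\ell,p)=e^{-\ell B}(\gamma+b)+e^{-\ell}B^{-1}\zeta ,
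\]
where $\gamma\in\Gamma$, $\ell\ge D/2$, and $p=(b,\zeta)$ lies in the compact
convex set
\[
P=\big\{(b,\zeta)\in\R^2\times\R^2:\ |b|\le\ep\cM,\
|\zeta|\le\tfrac85\Lambda r^2\big\}.
\]
Note that $|b|\le\ep|\gamma_n|$ for $n=1,2$, that
$|\zeta|\le\frac2{25}S_2\le\frac2{25}r$, and that $e^{-\ell}<\frac1{16}$. Hence
\eqref{exp} and the last claim of Lemma \ref{const} give, for
$v=v(\gamma,\ell,p)$,
\begin{equation}\label{v}
|Bv|\le\tfrac54re^{-\ell},\qquad
|Be^{-\ell B}v|\le\big(\tfrac98\sqrt5+\tfrac2{25}\big)S_2e^{-D}
\le\tfrac14C_1\delta .
\end{equation}

The following lemma is the main step.

\begin{lemma}\label{bump}
Let $\gamma^\pm\in\Gamma$, $\ell^\pm\in[D/2,\infty]$, $p^\pm\in P$, and
$I=[-T-\ell^-,T+\ell^+]\cap\R$. There are $x\in W^{2,\infty}(I,\R^2)$,
$\mu\in\R$ and, for each finite end of $I$, a point $\hat p^\pm\in P$, with the
following properties.
\begin{itemize}
\item[\rm(i)] $-\ddot x+Ax=N(x)+\mu\chi_K\dot q$ on $I$.
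\item[\rm(ii)] $|x-q|\le\delta$ and $|\dot x-\dot q|\le\delta$ on $[-T,T]$, and
$|x|\le2r$ on the rest of $I$. At an infinite end of $I$, $(x,\dot x)\to0$.
\item[\rm(iii)] At a finite end of $I$, $(x,\dot x)$ equals
\begin{align*}
&Z\big(v(\gamma^-,\ell^-,p^-),\ v(q(-T),\ell^-,\hat p^-)\big)
&&\text{at the left end,}\\
&Z\big(v(q(T),\ell^+,\hat p^+),\ v(\gamma^+,\ell^+,p^+)\big)
&&\text{at the right end.}
\end{align*}
\item[\rm(iv)] The points $\hat p^\pm$ depend continuously on $p^-$, $p^+$ and
on those of $\ell^-$, $\ell^+$ which are finite.
\end{itemize}
\end{lemma}

\begin{proof}
{\it Step 1: the fixed point problem.}
Put $\sigma^\pm=e^{-\ell^\pm B}v(\gamma^\pm,\ell^\pm,p^\pm)$, or $\sigma^\pm=0$
if $\ell^\pm=\infty$. Write $\tau=|t|-T$ and $I'=I\setminus[-T,T]$. The
prescribed data are carried by the solution
$e^{(t-T)B}\sigma^++e^{-(t+T)B}\sigma^-$ of the linear equation. On $I$ we
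split it as $g+w$, where
\[
g(t)=e^{-|t-T|B}\sigma^++e^{-|t+T|B}\sigma^-,\qquad
w(t)=\begin{cases}0&\text{if }|t|\le T,\\
(e^{\tau B}-e^{-\tau B})\sigma^\pm&\text{if }t\in I',\ \pm t>T.\end{cases}
\]
The function $g$ is defined on all of $\R$, and $\|g\|\le\frac12C_1\delta$ by
\eqref{v}. Also by \eqref{v}, on $I'$,
\begin{equation}\label{w}
m(w)\le\tfrac54r(e^{\tau}+e^{-\tau})e^{-2\ell^\pm}\le
\min\big(\tfrac{13}{10}re^{-\tau},\ \tfrac52re^{\tau-D},\ \tfrac16r\big).
\end{equation}
We look for $x=q+h+w$ with $h$ in the closed set
\[
\cC=\big\{h\in Y_q:\ \|h\|\le\delta,\quad
m(q+h)\le\tfrac65re^{-\tau}\text{ for }|t|>T\big\}.
\]
This set contains $0$ by Lemma \ref{tail}, and it does not depend on the
parameters. For $h\in\cC$,
\begin{equation}\label{x}
|x|\le2r\quad\text{and}\quad m(x)\le\tfrac52re^{-\tau}\qquad\text{on }I'.
\end{equation}
Put
\[
R(h)=\chi_IN(x)-N(q)-\chi N'(q)h ,
\]
and let $(h^*,\mu)\in Y_q\times\R$ solve the equation in \eqref{lin} with
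$f=g+LR(h)$. Since $q=LN(q)$, this equation can be written as
\begin{equation}\label{star}
q+h^*=g+L\big(\chi_IN(x)+\chi N'(q)(h^*-h)+\mu\chi_K\dot q\big).
\end{equation}

{\it Step 2: $h\mapsto h^*$ is a contraction of $\cC$.}
Use \eqref{Nbar} on $[-T,T]$, and \eqref{N}, \eqref{x} on $I'$. Outside $I$,
$R(h)$ does not depend on $h$. We obtain
\[
|R(h)-R(h')|_\infty\le\max\big(\ov\Lambda\delta,\tfrac52\Lambda r\big)\|h-h'\|
\le\tfrac14C_1\|h-h'\|.
\]
By \eqref{lin}, the map $h\mapsto h^*$ has Lipschitz constant at most
$\frac5{18}$.

Next, $R(0)$ vanishes on $[-T,T]$. It equals $N(q+w)-N(q)$ on $I'$, and $-N(q)$
outside $I$, where $2\tau\ge D$. By \eqref{N}, \eqref{w}, \eqref{x} and Lemma
\ref{tail},
\[
|R(0)|_\infty\le\tfrac{25}4\Lambda r^2e^{-D}\le\tfrac5{16}S_2e^{-D}
\le\tfrac1{36}C_1\delta .
\]
So $\frac9{10}\|h^*\|\le(\frac12+\frac14+\frac1{36})\delta$, which gives
$\|h^*\|\le\delta$.

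It remains to check the decay. We do so for $t>T$; the other side is
symmetric. Let $y(\tau)=(q+h^*)(T+\tau)$. Since $K\subset[-T,T]$,
\eqref{star} gives $-\ddot y+Ay=\chi_IN(x)$ for $\tau>0$. By \eqref{N} and
\eqref{x} the right side has norm at most $\frac{25}8\Lambda r^2e^{-2\tau}$.
Lemma \ref{half} yields
\begin{equation}\label{y}
y(\tau)=e^{-\tau B}\big(q(T)+h^*(T)\big)+z(\tau),\qquad
\max\big(|Bz|,\tfrac12|\dot z|\big)\le\tfrac{25}{16}\Lambda r^2e^{-\tau}.
\end{equation}
Therefore
$m(y)\le(1+\frac1{24}+\frac5{32})re^{-\tau}\le\frac65re^{-\tau}$, and
$h^*\in\cC$.

{\it Step 3: properties of the fixed point $h=h^*$.}
Adding $w$ to \eqref{star} shows that $x\in W^{2,\infty}(I,\R^2)$ and gives
(i), because $g+w$ solves the linear equation. Property (ii) follows from
$\|h\|\le\delta$ and \eqref{x}.

For (iii) we again treat the right end, and write $\ell=\ell^+<\infty$. For
$\tau\ge\ell$, $y$ is a bounded solution of $\ddot y=Ay$, so
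$\dot y(\ell)=-By(\ell)$. Since $x=y+(e^{\tau B}-e^{-\tau B})\sigma^+$, at
$\tau=\ell$ we have
\[
(x,\dot x)=Z\big(y(\ell)-e^{-\ell B}\sigma^+,\ e^{\ell B}\sigma^+\big).
\]
The second argument is $v(\gamma^+,\ell,p^+)$. By \eqref{y} the first is
$v(q(T),\ell,\hat p^+)$, where
\[
\hat p^+=\big(h(T)-\sigma^+,\ e^{\ell}Bz(\ell)\big).
\]
This point lies in $P$, because $|h(T)-\sigma^+|\le\frac54\delta\le\ep\cM$ and
$\frac{25}{16}<\frac85$.

Finally, fix $h\in\cC$ and let the parameters vary. Then $g$ varies
continuously in $Y$, and $R(h)$ varies continuously in $L^1$ by dominated
convergence. So $h^*$ varies continuously in $Y$. The contraction is uniform,
hence its fixed point is continuous in the parameters, and (iv) follows.
\end{proof}

\subsection{Zeros of the energy and proof of Theorem \ref{thm}}

Fix $J>D$ so large that $4\nu^2r^2e^{-(\nu-1)J}\le\cM^2$.

\begin{lemma}\label{sign}
Let $\al\in\{\ov\al,\wt\al\}$, $\bt\in\{\ov\bt,\wt\bt\}$ and $p,p'\in P$. Then
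\[
F_{\al,\bt}(\ell,p,p')=
-\al_1\bt_1\,\cE\big(Z(v(\bt,\ell,p),v(\al,\ell,p'))\big)
\]
is positive for $\ell=D/2$ and negative for $\ell=J/2$.
\end{lemma}

\begin{proof}
Let $\xi=v(\bt,\ell,p)$ and $\eta=v(\al,\ell,p')$. Write $p=(b,\zeta)$,
$p'=(b',\zeta')$, $\hat\bt=\bt+b$, $\hat\al=\al+b'$ and $d=2\ell$. From
$\cE(Z(\xi,\eta))=-2B\xi\cdot B\eta+W(\xi+\eta)$ we get
\begin{equation}\label{E}
-\tfrac12e^{d}\,\cE(Z(\xi,\eta))=
\nu^2e^{-(\nu-1)d}\hat\al_1\hat\bt_1+\hat\al_2\hat\bt_2+\Delta ,
\end{equation}
where
\[
\Delta=e^{\ell}Be^{-\ell B}\hat\bt\cdot\zeta'
+e^{\ell}Be^{-\ell B}\hat\al\cdot\zeta
+\zeta\cdot\zeta'-\tfrac12e^dW(\xi+\eta).
\]
By \eqref{v}, $|\xi+\eta|\le\frac52re^{-\ell}\le\frac16r$, and by (W1),
$|W(\xi+\eta)|\le\frac16\Lambda|\xi+\eta|^3$. Together with \eqref{exp} this
gives
\[
|\Delta|\le\big(\tfrac{16}5(1+\ep)+\tfrac17+\tfrac1{10}\big)\Lambda r^3
\le\tfrac{15}4(1+\ep)\Lambda r^3 .
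\]
Each coordinate of $\hat\al$, $\hat\bt$ is the corresponding coordinate of
$\al$, $\bt$ multiplied by a factor in $[1-\ep,1+\ep]$.

If $d=D$, then by \eqref{D} the first term on the right of \eqref{E} has modulus
at least
\[
\frac{(1-\ep)^2}{\kappa}\big(|\al_2\bt_2|+\tfrac{15}4\Lambda r^3\big)
>(1+\ep)^2\big(|\al_2\bt_2|+\tfrac{15}4\Lambda r^3\big)
\ge|\hat\al_2\hat\bt_2|+|\Delta| .
\]
So \eqref{E} has the sign of $\al_1\bt_1$.

If $d=J$, the first term has modulus less than $\frac12\cM^2$, while by
\eqref{H4}
\[
|\hat\al_2\hat\bt_2|-|\Delta|\ge
\big(\tfrac{49}{64}-\tfrac3{16}\cdot\tfrac98\big)|\al_2\bt_2|>\tfrac12\cM^2 .
\]
So \eqref{E} has the sign of $\al_2\bt_2$. By (H1) this is opposite to the sign
of $\al_1\bt_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
For $k=1$ take $x_j=q^1$. Let $k\ge2$, and consider the compact convex set
\[
U=\big([D/2,J/2]\times P\times P\big)^{k-1}.
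\]
Given $(\ell_i,p_i,p_i')_{1\le i<k}\in U$, put $\ell_0=\ell_k=\infty$. For
$i=1,\dots,k$ apply Lemma \ref{bump} to $q^i$, with
\[
(\gamma^-,\ell^-,p^-)=(\bt^{i-1},\ell_{i-1},p_{i-1}),\qquad
(\gamma^+,\ell^+,p^+)=(\al^{i+1},\ell_i,p_i').
\]
(At an infinite end $\gamma$ and $p$ are irrelevant.) Denote the result by
$x^i,\mu_i,\hat p_i^\pm$. Let $F_i=F_{\al^{i+1},\bt^i}(\ell_i,p_i,p_i')$, and
let $\pi$ be the nearest point projection of $\R$ onto $[D/2,J/2]$. The formula
\[
(\ell_i,\ p_i,\ p_i')_{1\le i<k}\longmapsto
\big(\pi(\ell_i+F_i),\ \hat p_i^+,\ \hat p_{i+1}^-\big)_{1\le i<k}
\]
defines a continuous map of $U$ into itself. By Brouwer's theorem it has a
fixed point, which we now consider.

As in the usual proof of the Poincar\'e--Miranda theorem, the signs in Lemma
\ref{sign} exclude $\ell_i=D/2$ and $\ell_i=J/2$. Hence $2\ell_i\in(D,J)$ and
$F_i=0$. By Lemma \ref{bump}(iii), the final value of $(x^i,\dot x^i)$ and the
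initial value of $(x^{i+1},\dot x^{i+1})$ are both equal to
\[
Z\big(v(\bt^i,\ell_i,p_i),\ v(\al^{i+1},\ell_i,p_i')\big),
\]
and this point has zero energy because $F_i=0$. The energy also tends to zero
at the two infinite ends. So it vanishes at both ends of every piece.

Let $K_i$ be the interval $K$ of $q^i$. Since $\cJ\dot x^i\cdot\dot x^i=0$,
Lemma \ref{bump}(i) gives
\[
0=\int\frac{d}{dt}\,\cE(x^i,\dot x^i)\,dt=-\mu_i\int_{K_i}\dot q^i\cdot\dot x^i\,dt .
\]
On $K_i$ we have $|\dot x^i-\dot q^i|\le\delta<\frac34r\le|\dot q^i|$, so the
last integral is positive. Thus $\mu_i=0$, and $x^i$ solves \eqref{main}.

Put $\theta_1=0$ and $\theta_{i+1}=\theta_i+T_i+2\ell_i+T_{i+1}$, so that
$d_i=2\ell_i$. The functions $x^i(\cdot-\theta_i)$ fit together, with their
derivatives, into a solution $x_j$ of \eqref{main} on $\R$. By Lemma
\ref{bump}(ii) and the bound $\delta\le\cM/24$, it is a homoclinic with the
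required properties.
\end{proof}

\section{Dynamical consequences}\label{dyn}

Because $D$ and $J$ do not depend on $k$, one can pass to infinitely many
bumps. It is from these solutions that \cite[Section 5]{BB} derives positive
topological entropy at zero energy. The construction above also gives periodic
orbits.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm}, for every $j\in\{0,1\}^{\Z}$ there
are times $(\theta_i)_{i\in\Z}$ with $d_i\in[D,J]$ and a solution $x_j$ of zero
energy which satisfies the last two conclusions of that theorem. If $j$ is
periodic, $x_j$ can be taken periodic.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm} to $(j_{-n},\dots,j_n)$ and shift time so that
$\theta_0=0$. These solutions are uniformly bounded, and so are their
velocities, since their energy is zero. Along a subsequence the initial data
and each $d_i$ converge. The solution with the limiting initial data is $x_j$.
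If $j$ has period $k$, repeat the proof of Theorem \ref{thm} with $k$ junctions
and indices modulo $k$, so that all the ends are finite.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{half}]
Let $f=-\ddot y+Ay$. Since $z$ is bounded and $z(0)=0$,
\begin{align*}
2Bz(\tau)&=\int_0^\infty\big(e^{-|\tau-s|B}-e^{-(\tau+s)B}\big)f(s)\,ds,\\
2\dot z(\tau)&=\int_0^\infty
\big(\operatorname{sgn}(s-\tau)\,e^{-|\tau-s|B}+e^{-(\tau+s)B}\big)f(s)\,ds .
\end{align*}
The two kernels are diagonal matrices, of norm at most $e^{s-\tau}$ and
$2e^{s-\tau}$ respectively. Now use $\int_0^\infty e^s|f(s)|\,ds\le c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tail}]
Reversing time only changes the sign of $\psi$, so it is enough to study the
tail at $+\infty$. Let $t_0<T$ be the last time at which $|q|=2r$, and let
$t\ge t_0$. Then $\rho=|q|$ satisfies $\Lambda\rho\le\frac1{10}$. The energy is
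zero and $2|W(q)|\le\frac13\Lambda\rho^3$, so
\begin{equation}\label{speed}
\tfrac{29}{30}|Bq|^2\le|\dot q|^2\le\tfrac{31}{30}|Bq|^2 .
\end{equation}
In particular $|\dot q(t_0)|\ge r$, and $\rho>0$ because $q$ is not the zero
solution. Moreover
\[
|N(q)|\le\tfrac12L_1\rho^2+L_2\rho|\dot q|\le\tfrac12\Lambda\rho^2,
\qquad\text{so}\qquad
\ddot\rho\ge\frac{q\cdot\ddot q}{\rho}\ge\rho-\tfrac12\Lambda\rho^2 .
\]
The function $\phi=\rho+\Lambda\rho^2$ tends to zero and satisfies
\[
\ddot\phi\ge(1+2\Lambda\rho)\big(\rho-\tfrac12\Lambda\rho^2\big)\ge\phi .
\]
By the maximum principle, $\phi(t)\le\phi(t_1)e^{t_1-t}$ for
$t\ge t_1\ge t_0$. Hence
\begin{equation}\label{decay}
|q(t)|\le\tfrac{11}{10}|q(t_1)|\,e^{t_1-t}.
\end{equation}
Taking $t_1=T$ and using \eqref{speed}, we get the bound on $m(q)$.

It remains to locate $K$. Taking $t_1=t_0$ in \eqref{decay} gives
$|N(q)|\le\frac18re^{-2(t-t_0)}$. Put $u(t)=e^{-(t-t_0)B}q(t_0)$. By Lemma
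\ref{half}, $|B(q-u)|\le\frac1{16}r$. For $t\ge T$ we therefore have
$|u(t)|\le\frac{17}{16}r=\frac{17}{32}|u(t_0)|$. The ratio $|Bu|/|u|$ is
nonincreasing, because $u_1$ decays faster than $u_2$. So for $t\ge T$,
\[
|Bq(t)|\le\tfrac{17}{32}|Bq(t_0)|+\tfrac1{16}r\le\tfrac9{16}|Bq(t_0)| .
\]
By \eqref{speed}, $|\dot q(t)|<\frac34|\dot q(t_0)|$, and so $t\notin K$.
\end{proof}

\end{document}
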